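# Cartography without borders: Locating a high-dimensional flow by its distances to a few templates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The method of slices reduces a continuous symmetry by rotating each state to its best match with a template. The rotation is singular on chart borders and in general jumps between charts. We show that the values of the best matches, which suffer from neither defect, already form a complete set of coordinates. If a compact group acts on a Hilbert state space and the reduced attractor has box-counting dimension $D$, then any $n>2D$ randomly perturbed templates almost surely map the whole reduced attractor one-to-one into $\mathbb R^n$. For smooth fields the inverse is Hölder with every exponent below $1-2D/n$. For even $n$, neither the count nor the exponent can be improved by any Lipschitz reduction. The result applies unconditionally to Kolmogorov flow and to the Kuramoto–Sivashinsky equation.

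> A navigator who knows the distances to enough lighthouses can do without a compass. In a flow with a continuous symmetry the lighthouses are templates, the distance to each is the misfit left after optimal alignment, and the compass reading is the aligning shift. It is the compass that spins at a chart border. Here we put it away and ask how many lighthouses are needed when the sea has infinitely many dimensions and the coast is a fractal. The answer depends only on the dimension of the coast.

## I. Introduction

Cvitanović, Borrero-Echeverry, Carroll, Robbins and Siminos [1] reduce the symmetry of a chaotic flow by covering the interesting part of state space with flat slices, one for each template. Their atlas is a prescription without a guarantee. Templates are found by trial, their number is not bounded, states of higher symmetry lie on every chart border, and with three or more charts the phase jumps. We keep the templates and the closest-match principle, change what is recorded, and prove that the resulting reduction is global.

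The state space is a real separable Hilbert space $H$, on which a compact group $G$ acts continuously by orthogonal transformations. The region to be charted is a compact $G$-invariant set $\mathcal A\subset H$, such as the global attractor of a PDE. Its group orbits form the reduced set $\hat{\mathcal A}=\mathcal A/G$, with distance

$$d(x,y)=\min_{g\in G}\|x-gy\|.$$

Let $D<\infty$ be the upper box-counting dimension of $\hat{\mathcal A}$. Thus for each $D'>D$ and $0<\varepsilon\le1$, some $C\varepsilon^{-D'}$ points come within $\varepsilon$ of every point of $\hat{\mathcal A}$. Nothing is assumed about isotropy, and $\hat{\mathcal A}$ need not be a manifold. The constants $c,C>0$ may change from line to line.

Two bodies of work come close to our problem. In the theory of *max filtering* [2–5], generic templates are known to separate group orbits. Those theorems concern finite-dimensional spaces, and their template counts grow with the dimension of the space, so they diverge as a simulation is refined. The embedding theorem of Hunt and Kaloshin [6] treats fractals in Hilbert space, but its linear projections do not identify symmetry-related states. We prove the Hunt–Kaloshin theorem modulo symmetry, with templates in place of projections. For sets that are smooth along the group, the count and the exponent are the same as without symmetry.

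We have two tasks. (i) In Secs. II and III we define the coordinates and estimate the chance that one template confuses two group orbits. (ii) In Sec. IV we pass from one pair of orbits to the whole attractor, and in Sec. V we find the limits of the result. Related methods are discussed in Sec. VI.

## II. Match

The *match* of a state $x$ with a template $z$ is

$$h(x,z)=\max_{g\in G}\langle gx,z\rangle .\tag{1}$$

This is the max filter of [2]. Since $d(x,z)^2=\|x\|^2+\|z\|^2-2h(x,z)$, a maximizer $\hat x=gx$ is a point of the group orbit closest to the template. It is the point selected by the method of slices, and $h=\langle\hat x,z\rangle$ is one of its coordinates in the chart of $z$. Given $n$ templates, we keep one such number from each chart:

$$\Phi(x)=\big(h(x,z_1),\dots,h(x,z_n)\big).$$

As an example take the complex Lorenz flow studied in [1]. A state is $x=(u,w)\in\mathbb C^2\times\mathbb R$, and $\mathrm{SO}(2)$ multiplies $u$ by a phase. For a template $z=(u',w')$ the match is $|u'^*u|+w'w$. The aligning phase is the argument of $u'^*u$, and the chart border is $u'^*u=0$. In a close pass by the border the argument swings rapidly, while the modulus only dips and recovers.

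The match is always this well behaved. Replacing $y$ by the point of its orbit nearest to $x$ gives

$$|h(x,z)-h(y,z)|\le\|z\|\,d(x,y).\tag{2}$$

Along a differentiable trajectory of an equivariant flow $\dot x=v(x)$, Danskin's rule [7] for differentiating a maximum gives the right derivative

$$\frac{d^+}{dt}h(x(t),z)=\max\{\langle v(\hat x),z\rangle:\ \hat x\in Gx,\ \langle\hat x,z\rangle=h(x,z)\}.\tag{3}$$

This is bounded by $\|v\|\,\|z\|$. The denominator that makes the slice equations singular does not appear.

It remains to see whether $\Phi$ tells different orbits apart. Physically chosen templates $a_1,\dots,a_n\in H$ may be unlucky, so we shake them:

$$z_j=a_j+\zeta_j .\tag{4}$$

The $\zeta_j$ are independent centered Gaussian vectors with a trace-class covariance $Q$, of arbitrarily small amplitude. We say that $Q$ *sees* $\mathcal A$ if $Q^{1/2}(p-q)\ne0$ for all distinct $p,q\in\mathcal A$. It sees $\mathcal A$ *with exponent* $\kappa\ge1$ if

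$$\|Q^{1/2}(p-q)\|\ge c\,\|p-q\|^{\kappa}\qquad(p,q\in\mathcal A).\tag{5}$$

Such noise is easy to find.

**Snapshots.** Let $u_k$ be dense in $\mathcal A$, and put $\zeta=\sum_k2^{-k}\xi_ku_k$ with independent standard normal $\xi_k$. Then $Q^{1/2}w=0$ only if $w\perp\mathcal A$. So $Q$ sees $\mathcal A$, as does any injective $Q$.

**Power-law noise.** Let $H$ be an $L^2$ space of fields on a flat $m$-torus, and let $\mathcal A$ be bounded in every Sobolev space $H^k$. Take $Q=(1-\Delta)^{-\nu}$ with $\nu>m/2$. The interpolation inequality
$$\|w\|\le\|w\|_{H^{-\nu}}^{k/(k+\nu)}\|w\|_{H^k}^{\nu/(k+\nu)}$$
gives (5) with $\kappa=1+\nu/k$. Hence (5) holds for every $\kappa>1$.

**Adapted noise.** Let $N(\varepsilon)$ be the least dimension of a nonzero subspace that passes within $\varepsilon$ of every point of $\mathcal A$. Suppose that the *thickness* $\tau=\limsup_{\varepsilon\to0}\log N(\varepsilon)/\log(1/\varepsilon)$ is finite. Following [6], let $P_j$ project onto such a subspace for $\varepsilon=2^{-j}$, and put $Q=\sum_{j\ge1}j^{-2}P_j/N(2^{-j})$. For $w=p-q\neq0$, take the least $j\geq1$ with $2^{-j}\le\|w\|/4$. Then $\|P_jw\|\ge\|w\|/2$, so
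$$\|Q^{1/2}w\|^2\ge\frac{\|w\|^2}{4j^2N(2^{-j})}.$$
Hence (5) holds for every $\kappa>1+\tau/2$.

## III. Swing

How likely is one template to report nearly the same match for two different orbits? For a linear measurement the difference is Gaussian and the answer is immediate. Here it is a difference of two maxima, whose maximizers hop about as the template changes. We therefore swing the template around an ellipse and watch the difference go by.

Let $K,L\subset H$ be compact. Write $h_K(z)=\max_{p\in K}\langle p,z\rangle$ and $F=h_K-h_L$, and suppose that

$$\gamma=\min_{p\in K,\,q\in L}\|Q^{1/2}(p-q)\|>0.$$

Let $z=a+\zeta$ be as in (4), let $\tilde\zeta$ be an independent copy of $\zeta$, and set

$$z(\omega)=a+\zeta\cos\omega+\tilde\zeta\sin\omega,\qquad f(\omega)=F(z(\omega)).$$

For each fixed $\omega$, the point $z(\omega)$ has the law of $z$. Its velocity $z'(\omega)$ is independent of it, and is centered Gaussian with covariance $Q$.

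The functions $h_K(z(\omega))$ and $h_L(z(\omega))$ are Lipschitz in $\omega$. Call $\omega$ *regular* if both are differentiable there. Almost every $\omega$ is regular. If $p\in K$ and $q\in L$ are *any* maximizers at a regular $\omega$, then

$$f'(\omega)=\langle p-q,\,z'(\omega)\rangle .\tag{6}$$

Indeed, the nonnegative function $h_K(z(\cdot))-\langle p,z(\cdot)\rangle$ vanishes at $\omega$, so its derivative vanishes there too. The same holds for $L$.

**Lemma 1.** *Let $m_1=\sqrt{2/\pi}$ and $m_2=1$. For $r=1,2$ and $\varepsilon>0$,*

$$2\pi m_r\gamma^r\,\mathbb P(|F(z)|\le\varepsilon)\le\mathbb E\int_0^{2\pi}\mathbf 1_{\{|f|\le\varepsilon\}}|f'|^r\,d\omega .\tag{7}$$

*Proof.* The sets of maximizers are nonempty, compact and upper semicontinuous in $z$, so they have Borel selections $p(z)$ and $q(z)$. Insert these in (6), and exchange integral and expectation. Given $z(\omega)$, the right side of (6) is a centered normal variable with standard deviation $\|Q^{1/2}(p-q)\|\ge\gamma$. Its $r$-th absolute moment is therefore at least $m_r\gamma^r$. ∎

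The right side of (7) is a one-dimensional integral. Convexity bounds it when $r=2$, and counting bounds it when $r=1$.

**Lemma 2.** *If $K$ and $L$ lie in the ball of radius $\rho$ about the origin, then*

$$\mathbb P(|F(z)|\le\varepsilon)\le 6\rho\sqrt{\operatorname{tr}Q}\;\frac{\varepsilon}{\gamma^2}.\tag{8}$$

*Proof.* Put $S=(\|\zeta\|^2+\|\tilde\zeta\|^2)^{1/2}$. Each function $\langle p,z(\omega)\rangle$ has second derivative at least $-\rho S$. So their maximum $u$ over $p\in K$ satisfies $u''+\rho S\ge0$ as a measure. By periodicity this measure has mass $2\pi\rho S$ on the circle, and hence $u''$ has total variation at most $4\pi\rho S$. The same is true for $L$, so $f''$ has total variation at most $8\pi\rho S$.

Let $\chi$ truncate a real number to $[-\varepsilon,\varepsilon]$. Integrating by parts around the circle,

$$\int\mathbf 1_{\{|f|\le\varepsilon\}}f'^2\,d\omega=\int(\chi\circ f)'f'\,d\omega=-\int\chi(f)\,df'\le8\pi\rho S\varepsilon .$$

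Now use (7) with $r=2$ and $\mathbb ES\le\sqrt{2\operatorname{tr}Q}$. ∎

A linear measurement would have $\gamma$ in place of $\gamma^2$. To recover the lost power we must limit how often the maximizers hop. Let $G$ now be a compact Lie group, realized as a group of $\ell\times\ell$ orthogonal matrices, and put $b=2\ell^2+3$.

We use three standard facts of real algebraic geometry [8–10].

- A compact matrix group is the zero set of finitely many real polynomials.
- A subset of $\mathbb R^N$ defined by polynomial equations of degree at most $k$ has at most $k(2k-1)^{N-1}$ connected components.
- Two points in one component are joined within it by a continuous path that is smooth except at finitely many points.

**Lemma 3.** *Let $K=p(G)$ and $L=q(G)$, where $p,q:G\to H$ are polynomials of degree at most $M\geq1$ in the matrix entries. Then*

$$\mathbb P(|F(z)|\le\varepsilon)\le C_G\,M^b\,\frac{\varepsilon}{\gamma},\tag{9}$$

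*where $C_G$ depends only on the matrix group $G$.*

*Proof.* Fix $\zeta$ and $\tilde\zeta$. Let $\mathcal N(\lambda)$ be the number of regular $\omega\in[0,2\pi)$ with $f(\omega)=\lambda$ and $f'(\omega)\ne0$. The area formula gives

$$\int\mathbf 1_{\{|f|\le\varepsilon\}}|f'|\,d\omega=\int_{-\varepsilon}^{\varepsilon}\mathcal N(\lambda)\,d\lambda .$$

By (7) with $r=1$, it suffices to show that $\mathcal N(\lambda)\le C_GM^b$.

Let $\partial_i$ be a basis of left-invariant vector fields on $G$. Their coefficients are linear in the matrix entries, so they do not raise degrees. Let $W\subset\mathbb R^{b}$ consist of the points $(\cos\omega,\sin\omega,g,\tilde g,u)$, with $g,\tilde g\in G$ and $u\in\mathbb R$, that satisfy

$$\begin{aligned}
&\langle\partial_ip(g),z(\omega)\rangle=\langle\partial_iq(\tilde g),z(\omega)\rangle=0\quad\text{for all }i,\\
&\langle p(g)-q(\tilde g),z(\omega)\rangle=\lambda,\\
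&u\,\langle p(g)-q(\tilde g),z'(\omega)\rangle=1 .
\end{aligned}\tag{10}$$

The first line is the slice condition for $K$ and for $L$. Apart from the fixed equations of the circle and of $G$, all degrees are at most $M+2$. So $W$ has at most $C_GM^b$ components.

Each angle counted by $\mathcal N(\lambda)$ gives a point of $W$: take $g$ and $\tilde g$ to be maximizers and, using (6), put $u=1/f'(\omega)$.

Now differentiate the second line of (10) along a smooth path in $W$ with parameter $\sigma$. By the first line, the motions of $g$ and $\tilde g$ contribute nothing. What is left is

$$\langle p(g)-q(\tilde g),z'(\omega)\rangle\,\frac{d\omega}{d\sigma}=0 .$$

The third line forces $d\omega/d\sigma=0$. Thus $\omega$ is constant on each component of $W$, and $\mathcal N(\lambda)$ is at most the number of components. ∎

In short, a template confuses two orbits to within $\varepsilon$ with probability of order $\varepsilon$. Neither (8) nor (9) involves the dimension of $H$.

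## IV. Charting the attractor

Say that $\mathcal A$ is *$C^s$ along $G$* if $G$ is a Lie group and the maps $g\mapsto gx$, for $x\in\mathcal A$, form a bounded set in $C^s(G;H)$. Here $s$ is a positive integer. The case $s=\infty$ means that this holds for every $s$. For translations, the condition asks only for bounded derivatives in the homogeneous directions. We write $|\cdot|$ for the maximum norm on $\mathbb R^n$.

**Theorem.** *Let $n>2D$, let $a_1,\dots,a_n\in H$ be arbitrary, and draw the templates (4) with a covariance $Q$ that sees $\mathcal A$. The following hold with probability one.*

**(a)** *The Lipschitz map $\Phi$ is one-to-one on $\hat{\mathcal A}$.*

**(b)** *If $Q$ sees $\mathcal A$ with exponent $\kappa$, then for each positive $\theta<(1-2D/n)/(2\kappa)$ there is a $C$ such that*

$$d(x,y)\le C\,|\Phi(x)-\Phi(y)|^{\theta}\qquad\text{for all }x,y\in\mathcal A.\tag{11}$$

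**(c)** *If in addition $\mathcal A$ is $C^s$ along $G$, then (11) holds for each positive*

$$\theta<\frac1\kappa\Big(1-\frac{2D}n-\frac bs\Big).$$

For $s=\infty$ and adapted noise, the range in (c) is

$$\theta<\frac{1-2D/n}{1+\tau/2}.$$

This is the Hunt–Kaloshin range, now with $D$ the dimension of the *reduced* set. For smooth periodic fields and power-law noise, the range is $\theta<1-2D/n$.

*Proof.* It suffices to work on the event $E_R$ that all $\|z_j\|\le R$, for each integer $R$. Choose $D'>D$ as close to $D$ as needed. For each $\varepsilon$, fix an $\varepsilon$-net of $\hat{\mathcal A}$ with at most $C\varepsilon^{-D'}$ points.

*Separation.* Fix $\delta>0$. By compactness, $\|Q^{1/2}(p-q)\|$ has a lower bound $\gamma_\delta>0$ over all $p,q\in\mathcal A$ with $\|p-q\|\ge\delta$.

Suppose that $\Phi(x)=\Phi(y)$ and $d(x,y)\ge2\delta$, and let $\varepsilon\le\delta/2$. The nearest net points are at least $\delta$ apart, and by (2) each of their matches differs by at most $2R\varepsilon$. Apply Lemma 2 to the group orbits of each such pair of net points. Since the templates are independent, the probability that $E_R$ occurs and some such $x,y$ exist is at most

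$$C\varepsilon^{-2D'}\big(C\varepsilon/\gamma_\delta^2\big)^n .$$

This tends to zero with $\varepsilon$. Taking $\delta=1,\frac12,\frac13,\dots$ proves (a).

*One pair.* We claim that for distinct orbits in $\mathcal A$ and $0<\varepsilon\le1$,

$$\mathbb P\big(|h(x,z_j)-h(y,z_j)|\le\varepsilon,\ \|z_j\|\le R\big)\le C\,\frac{\varepsilon^\alpha}{d(x,y)^\mu},\tag{12}$$

with $C$ independent of $x$, $y$ and $\varepsilon$. Here $(\alpha,\mu)=(1,2\kappa)$ in case (b), and $(\alpha,\mu)=(1-b/s,\kappa)$ in case (c), where we may take $s$ finite.

By (5), the orbits $K=Gx$ and $L=Gy$ have $\gamma\ge c\,d(x,y)^\kappa$. In case (b), the claim is then Lemma 2.

In case (c) we approximate the orbits by polynomials. Jackson's theorem [11] provides bounded linear operators $J_M$, from $C^s(G)$ to polynomials of degree at most $M$, with

$$\sup_G|u-J_Mu|\le CM^{-s}\|u\|_{C^s}.$$

To obtain them, extend $u$ linearly to a cube in $\mathbb R^{\ell^2}$, using a tubular neighborhood of $G$ and a cutoff, and apply Jackson's operator in each variable.

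Apply $J_M$ to $g\mapsto\langle gx,z\rangle$. The result is bounded and linear in $z$, so it equals $\langle p_x(g),z\rangle$ for an $H$-valued polynomial $p_x$. Moreover,

$$\|gx-p_x(g)\|\le\eta:=CM^{-s}\qquad(g\in G,\ x\in\mathcal A).$$

Take $M=\lceil\varepsilon^{-1/s}\rceil$, so that $\eta\le C\varepsilon$. Replacing the two orbits by $p_x(G)$ and $p_y(G)$ changes $F(z)$ by at most $2\eta\|z\|$. It lowers $\gamma$ by at most $2\eta\|Q\|^{1/2}$.

If $2\eta\|Q\|^{1/2}\le\gamma/2$, Lemma 3 bounds the probability in (12) by

$$CM^b(\varepsilon+2R\eta)/\gamma\le C\varepsilon^{1-b/s}/\gamma .$$

Otherwise $\gamma\le C\varepsilon$, and the same bound holds trivially once $C$ is large. This proves (12).

*All pairs.* Let $0<\theta<(\alpha-2D'/n)/\mu$ and $\varepsilon_k=2^{-k}$. Let $B_k$ be the event that $E_R$ occurs and two points of the $\varepsilon_k$-net satisfy

$$d(x,y)\ge\varepsilon_k^\theta,\qquad|\Phi(x)-\Phi(y)|\le(2R+1)\varepsilon_k .$$

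For large $k$, (12) and independence give

$$\mathbb P(B_k)\le C\varepsilon_k^{\,n(\alpha-\mu\theta)-2D'}.$$

These probabilities are summable. So almost surely there is a $k_0$ such that no $B_k$ with $k\ge k_0$ occurs.

On $E_R$, take any $x,y\in\mathcal A$ with $|\Phi(x)-\Phi(y)|\le\varepsilon_k$, where $k\ge k_0$. By (2), the images of their nearest net points are within $(2R+1)\varepsilon_k$ of each other. These net points must therefore be closer than $\varepsilon_k^\theta$. Since $\theta<1$, we get $d(x,y)\le3\varepsilon_k^\theta$.

Choosing $k$ as large as possible gives (11) whenever $|\Phi(x)-\Phi(y)|\le\varepsilon_{k_0}$. The remaining pairs are covered by the finite diameter of $\hat{\mathcal A}$. A countable sequence of exponents completes the proof. ∎

By (a), $\Phi$ carries any continuous equivariant dynamics on $\mathcal A$ to a dynamics on a compact subset of $\mathbb R^n$, conjugate to the reduced one. In particular, $\Phi(x(T))=\Phi(x(0))$ exactly when $x(T)\in Gx(0)$. So the fixed points in these coordinates are precisely the equilibria and relative equilibria. The closed curves are precisely the periodic and relative periodic orbits. By (11), every near return of $\Phi$ is a true near recurrence up to symmetry.

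Fewer templates suffice to measure the dimension of the reduced attractor.

**Corollary 1.** *Suppose that $\mathcal A$ is $C^\infty$ along $G$ and that (5) holds for every $\kappa>1$. Then for any $n\ge1$, almost surely, the Hausdorff dimensions satisfy*

$$\dim_H\Phi(\hat{\mathcal A})=\min\{n,\dim_H\hat{\mathcal A}\}.$$

*Proof.* The upper bound follows from (2). For the lower bound, let $0<\beta<\min\{n,\dim_H\hat{\mathcal A}\}$. Estimate (12) holds for all $\alpha<1<\mu$. Choose them so that $\beta<\alpha n$ and $\beta\mu/\alpha<\dim_H\hat{\mathcal A}$.

Integrate $\beta\varepsilon^{-\beta-1}\mathbb P(|\Phi(x)-\Phi(y)|\le\varepsilon,\ E_R)$ over $\varepsilon>0$. Use the $n$-th power of (12) below $\varepsilon=\min\{1,d(x,y)^{\mu/\alpha}\}$, and the bound $1$ above it. This gives

$$\mathbb E\big[|\Phi(x)-\Phi(y)|^{-\beta};\,E_R\big]\le C\,d(x,y)^{-\beta\mu/\alpha}.$$

By Frostman's lemma for compact metric spaces [12], the right side is integrable against the square of some probability measure on $\hat{\mathcal A}$. The image of that measure therefore has finite $\beta$-energy almost surely. Hence $\dim_H\Phi(\hat{\mathcal A})\ge\beta$. ∎

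Now consider the two-dimensional Navier–Stokes equations on a torus, with zero mean and a smooth steady force. Let $G$ be a compact group of isometries that preserves the force. For Kolmogorov flow, $G$ contains the streamwise translations. The global attractor is $G$-invariant and bounded in every $H^k$. For Grashof number $\mathrm{Gr}\ge1$, its box-counting dimension is at most $C\,\mathrm{Gr}^{2/3}(1+\log\mathrm{Gr})^{1/3}$ [13,14]. Passing to the quotient cannot raise this dimension, so the theorem applies with power-law noise.

**Corollary 2.** *For each $\theta\in(0,1)$, almost surely,*

$$n=O\!\left(\frac{\mathrm{Gr}^{2/3}(1+\log\mathrm{Gr})^{1/3}}{1-\theta}\right)$$

*templates give Lipschitz coordinates with $\theta$-Hölder inverse on the entire reduced attractor, including its states of higher symmetry.*

The zero-mean periodic Kuramoto–Sivashinsky equation, with $G=\mathrm O(2)$, also has a smooth finite-dimensional attractor [14,15]. There, any $n>2D/(1-\theta)$ will do. For three-dimensional pipe flow, a compact invariant set of finite dimension has to be assumed.

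The whole procedure has four steps.

- **Templates.** Choose more than $2D$ states, physically meaningful ones if desired.
- **Shake.** Add a small Gaussian field to each, once and for all.
- **Match.** For each snapshot, record the peak of its cross-correlation with each template.
- **Map.** Use these $n$ numbers as the coordinates of the snapshot's group orbit.

Three things should not be read into this.

1. $\Phi$ is not a slice. It labels each group orbit without choosing a point on it.
2. $\Phi$ is not smooth. The velocity (3) is a bounded function of the reduced state, but it jumps when a maximizer does. We do not claim a Lipschitz ODE on $\mathbb R^n$.
3. The constant in (11) is not universal. It depends on $\mathcal A$ and on the templates drawn.

## V. Edges of the map

Could fewer templates do, or the exponent be larger? It is enough to look at translations on a circle. Write $x=\sum_{k\ge1}x_ke_k$ with complex $x_k$, and let $g_\phi$ multiply $x_k$ by $e^{ik\phi}$. The examples below are compact invariant sets. We do not claim that they are attractors of a particular PDE.

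**Proposition 1.** *Let $n=2m$. There is a compact invariant set of trigonometric polynomials with $D=m$ whose orbits are separated by no continuous invariant map into $\mathbb R^n$. For each $0<D<m$ there is another, of reduced dimension at most $D$, on which no Lipschitz invariant map into $\mathbb R^n$ satisfies (11) with $\theta>1-2D/n$.*

*Proof.* On states with real nonnegative coefficients, $d$ is the Euclidean distance. So it suffices to construct subsets of the nonnegative orthant of $\mathbb R^{2m+3}$ and take their group orbits.

Let $\Sigma$ be the $m$-skeleton of the standard simplex in this orthant. The van Kampen–Flores theorem [16] says that every continuous map $\Sigma\to\mathbb R^{2m}$ identifies two points that lie in disjoint faces. This proves the first claim. Two such points are at least $c=\sqrt{2/(m+1)}$ apart.

For the second claim, put $\theta_0=1-D/m$, $r_j=2^{-j}$ and $\varepsilon_j=r_j^{1/\theta_0}$. Let $Y_j$ be an $\varepsilon_j$-net of $r_j\Sigma$ with at most $C(r_j/\varepsilon_j)^m=C\varepsilon_j^{-D}$ points. Let $Y=\{0\}\cup\bigcup_jY_j$.

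At scale $\varepsilon$, one ball covers all the $Y_j$ with $r_j\le\varepsilon$. There are $O(\log(1/\varepsilon))$ others. Each of these with $\varepsilon_j\ge\varepsilon$ has at most $C\varepsilon^{-D}$ points. Each with $\varepsilon_j<\varepsilon$ has $r_j<\varepsilon^{\theta_0}$, so it is covered by $C(r_j/\varepsilon)^m\le C\varepsilon^{-D}$ balls. Thus $Y$ has dimension at most $D$.

A Lipschitz map $Y\to\mathbb R^n$ extends, coordinate by coordinate, to a Lipschitz map on $\mathbb R^{2m+3}$. The extension identifies two points of $r_j\Sigma$ that are at least $cr_j$ apart. The nearest points of $Y_j$ are at least $cr_j-2\varepsilon_j$ apart, yet their images are within $C\varepsilon_j$. Letting $j\to\infty$ in (11) forces $\theta\le\theta_0$. ∎

The gap between (b) and (c) is also real. It comes from the symmetry and has no counterpart for linear projections.

**Proposition 2.** *For each integer $s\ge1$ there is a compact invariant set, $C^s$ along $\mathrm{SO}(2)$ and with $D=\tau=0$, on which no finite set of templates satisfies (11) with $\theta>s/(s+1)$.*

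*Proof.* For $k=2,4,8,\dots$, let $x_k^\pm=k^{-s}(k\,e_1\pm e_k)$, and let $\mathcal A$ be the closure of the union of their orbits. This set is bounded in $H^s$, and so is $C^s$ along the group. The two sequences of orbits converge geometrically, so $D=0$. Only $O(\log(1/\varepsilon))$ modes have amplitude above $\varepsilon$, so $\tau=0$.

The distance between the two orbits satisfies

$$d(x_k^+,x_k^-)^2=k^{-2s}\min_{|\phi|\le\pi}\big(k^2|1-e^{i\phi}|^2+|1+e^{ik\phi}|^2\big)\ge k^{-2s}.$$

Indeed, the second term is at least $2$ when $|\phi|\le\pi/(2k)$, and the first is at least $1$ otherwise.

On the other hand,

$$\tfrac12(g_{\pi/k}+g_{-\pi/k})\,x_k^\mp=x_k^\pm-k^{1-s}\big(1-\cos(\pi/k)\big)e_1 .$$

A maximum is at least as large as an average. So for every template $z$,

$$|h(x_k^+,z)-h(x_k^-,z)|\le\tfrac{\pi^2}2\,k^{-s-1}\|z\|.$$

Letting $k\to\infty$ in (11) gives $\theta\le s/(s+1)$. ∎

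For $s=1$, part (b) with adapted noise gives every $\theta<1/2$ on this set. Its factor $1/2$ is therefore sharp. For large $s$, the loss in (c) has the correct order $1/s$, although we have not optimized $b$.

Compactness of the group, by contrast, is not needed for separation. Localized structures in an infinite pipe, or in the plane, can be handled as well. Let $G$ be a noncompact, locally compact group acting continuously and orthogonally on $H$. Assume that $\langle gx,z\rangle\to0$ as $g$ leaves compact sets, for all $x$ and $z$. Translations and Euclidean motions of $L^2$ fields have this property. Define $d$ and $h$ by an infimum and a supremum.

**Proposition 3.** *Let $X$ be a compact set of nonzero states, of box-counting dimension $D$ with respect to $d$. The set*

$$U=\{z:\ h(x,z)>0\text{ for all }x\in X\}$$

*is open and dense. If $n>2D$ and $Q$ is injective, then almost surely on the event that all $z_j\in U$, the map $\Phi$ separates the orbits through $X$.*

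*Proof.* The decay of $\langle gx,z\rangle$ is uniform for $x\in X$, and $h$ is continuous. In particular, $U$ is open.

For density, choose $x_1,\dots,x_k\in X$ and $c>0$ such that every $x\in X$ has $\langle x,x_i\rangle\ge c$ for some $i$. Given $z$ and $\eta>0$, put $\tilde z=z+\eta\sum_ig_ix_i$. Choose the $g_i$ far from the identity and from each other. Then $\langle g_ix,\tilde z\rangle\ge\eta c/2$ for that $i$. So $\tilde z\in U$, and $\|\tilde z-z\|\le\eta\sum_i\|x_i\|$.

Distinct orbits are at positive distance. Indeed, if $g_lx\to y\ne0$, then $\langle g_lx,y\rangle\to\|y\|^2$. So the $g_l$ stay in a compact set, and $y\in Gx$.

Near any $z_0\in U$, the matches with $X$ are bounded below by a positive constant. Uniform decay then gives a ball about $z_0$ and a compact $\Gamma\subset G$ such that $h(x,z)=h_{\Gamma x}(z)$ for all $z$ in the ball and all $x\in X$. Countably many such balls cover $U$.

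Fix a ball for each template, and take one $\Gamma$ that serves them all. Inequality (2) still holds. The proof of (a) now applies with $K=\Gamma x$ and $L=\Gamma y$, and with $\gamma_\delta$ computed on the compact set $\Gamma X$. ∎

## VI. Other roads

The most familiar road is a better slice. Template fitting goes back to Rowley and Marsden [17], and passages through chart borders were analyzed by Froehlich and Cvitanović [18]. The first Fourier mode slice [19] copes with close passes by rescaling time, but is undefined where that mode vanishes. No slice can be global in general. Already on the unit sphere of $\mathbb C^2$, a continuous choice of phase would be a section of the Hopf fibration. Obstructions of this kind are known in gauge theory [20] and in machine learning [21]. The matches avoid them because they choose no phase.

The coordinates themselves are due to Cahill, Iverson, Mixon and Packer [2]. They showed that $2d$ generic templates separate the orbits of a finite group acting on $\mathbb R^d$, and Mixon and Qaddura [3] extended this to compact groups. Those works already use the fact behind (6), that the derivative of a match with respect to the template is a point of the orbit. Balan and Tsoukanis [4] proved that injectivity implies a Lipschitz inverse for finite groups. Qaddura [5] states injectivity for $n\ge2\dim(\mathbb R^d/G)$. With more templates he obtains a Lipschitz inverse, provided that all nonzero orbits have the same dimension.

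The generic injectivity proofs in these works count dimensions of semialgebraic sets, as does the general method of Dym and Gortler [22]. A PDE attractor offers no such structure. Where they apply, the Lipschitz bounds of [4,5] are stronger than (11). Proposition 1 shows that such bounds cannot survive when the count is based on fractal dimension alone.

From the other side come the embedding theorems of Mañé [23], of Sauer, Yorke and Casdagli [24], and of Hunt and Kaloshin [6]. Our net argument and adapted noise are taken from this tradition. Corollary 1 is the symmetry-reduced analogue of a theorem of Ott, Hunt and Kaloshin [25]. One could also treat $\hat{\mathcal A}$ as an abstract metric space, place it in a Banach space, and project it. That gives an embedding, but its coordinates are not measurements on the flow, and the exponents guaranteed for general sets in [26] deteriorate as $D$ grows.

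The tools of Sec. III also have ancestors. The Gaussian rotation is that of Maurey and Pisier [27], and Kane [28] counted crossings along it to study polynomial threshold functions. Lemma 2 is a variant of the inequalities of Belloni, Fang and Shen [29] for differences of Gaussian maxima, without their conditions on the variances. To our knowledge, what is new is the first-power bound of Lemma 3 and the reduction theorem, with its consequences and its limits.

## VII. Conclusions

An atlas of slices records how each state must be moved to meet a template, and this information cannot in general be made continuous. The quality of the match is always continuous, and it turns out to be enough. More than $2D$ slightly perturbed templates identify every group orbit on a finite-dimensional attractor, however many modes are needed to represent the flow. For smooth fields, adding templates brings the stability of this identification arbitrarily close to Lipschitz.

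Relative equilibria, relative periodic orbits and the turbulent trajectories that pass between them can thus be drawn on a single map, with no borders to cross. The exact exponent at finite smoothness remains open, and the size of the constants in actual flows has yet to be explored.
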